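\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hV}{\widehat{V}_{IJ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Asymptotic Theory\\ for Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wager (2014) showed that forests of honest, regular trees are consistent and asymptotically normal, and that the infinitesimal jackknife estimates their variance, whenever the subsample size $s$ tends to infinity more slowly than $n/\log(n)^d$. We give a short, self-contained proof. For each training example, compare the average of the trees that use it with the average of those that do not. We show that this contrast estimates the first-order effect of the example with mean squared error $O(1/n)$, for every bounded base learner and every $s \le n/2$. Together with one covariance calculation for trees, this inequality yields both normality and the validity of the jackknife, with no ANOVA decomposition and no Lyapunov calculation. We also show that honesty has to be understood as the original paper describes it in words: the formula offered there is too weak to imply normality.
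\end{abstract}

\section{Introduction}

Random forests \cite{breiman} are now often reported with standard errors. The justification goes back to a theorem of Wager \cite{wager}, later extended by Wager and Athey \cite{wa}: the predictions of a subsampled forest are asymptotically Gaussian, and their variance can be read off the forest itself. This paper gives a short proof of that theorem.

The model is the following. We observe independent, identically distributed examples $Z_i = (X_i, Y_i)$, $i = 1, \dots, n$, and fix a test point $x$. A tree $T$ maps $s$ examples and an independent random seed $\xi$ to a prediction at $x$. Let $T^*$ be the tree grown on $s$ examples drawn in random order, without replacement, from the data, and let $\E_*$ average over this draw and over $\xi$. The forest with infinitely many trees predicts
\[
\hy_n = \E_*[T^*].
\]

Our proof is built around one statistic. Let $N_i^*$ indicate that $Z_i$ belongs to the subsample, and define the \emph{contrast}
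\begin{equation}
\label{eq:contrast}
D_i = \E_*[T^* \mid N_i^* = 1] - \E_*[T^* \mid N_i^* = 0].
\end{equation}
Up to known factors, $D_i$ is both the change in the forest caused by adding $Z_i$ and the $i$-th covariance in the infinitesimal jackknife. If $D_i$ is close to a function of $Z_i$ alone, then the forest is close to a sum of independent terms, and the jackknife is close to the sum of their squares. We prove this closeness by subsampling twice. On a data set of size $2s$ the contrasts are small, by Cauchy--Schwarz. On the full data set, $D_i$ is an average of such small contrasts, and averaging shrinks their variance by a further factor of order $s/n$.

\subsection{Related Work}

Mentch and Hooker \cite{mh} proved a central limit theorem for subsampled ensembles with $s = o(\sqrt n)$. The variance estimator is due to Efron \cite{efron}, and was applied to forests in \cite{whe}.

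The current version of \cite{wager} refers to \cite{wa} for its proofs. There, a bound on the variance of selection probabilities is transferred first to trees that ignore the labels, and then to trees that split their sample. The ANOVA decomposition \cite{es} is used to linearize the forest, and a Lyapunov condition is checked by a further argument about trees. A second ANOVA calculation handles the jackknife. Part of that work pays for extensions that we do not treat: unbounded labels, larger leaves, and a limit centered at the truth.

Later authors isolated the part of the argument that concerns $U$-statistics. Peng, Coleman and Mentch \cite{pcm} treat normality; Peng, Mentch and Stefanski \cite{pms} the infinitesimal jackknife; and Juergens \cite{juergens} the ordinary jackknife. All three work through the full ANOVA decomposition, and their general theorems assume that the first-order term dominates. Our Theorem \ref{theo:bounded} is a result of this kind. What we believe to be new is its proof through Lemma \ref{lemm:contrast}, along with the one-step proof of Lemma \ref{lemm:zeta} and the example in Proposition \ref{prop:counter}.

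Several ingredients are borrowed. Lemma \ref{lemm:local} follows the leaf-shrinking argument of Meinshausen \cite{meinshausen} and \cite{wa}. The empty-rectangle observation in Lemma \ref{lemm:zeta} is due to Lin and Jeon \cite{lj}, and is also the source of the factor $\log(s)^d$ in \cite{wager, wa}. The first step of Lemma \ref{lemm:contrast} is the half-sample case of the stability bound of Soloff, Barber and Willett \cite{sbw}, which has a bootstrap analogue in \cite{efron}. Its second step uses the blocking device of Hoeffding \cite{hoeffding63}. For fixed $s$, estimating first-order effects by leave-one-out differences is classical \cite{arvesen}. We prove each of these ingredients in the form we need; the only limit theorem quoted in the main proof is Lindeberg's.

\section{Inference for Random Forest Predictions}

We first express the variance estimator in terms of the contrasts. We then state the theorem, and finally describe the trees to which it applies.

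\subsection{The Infinitesimal Jackknife and the Contrasts}

The infinitesimal jackknife is\footnote{The square is missing from the defining display in \cite{wager}, but appears in Section 4 of that paper and in \cite{efron, wa}. Without it the sum is identically zero.}
\[
\hV = \sum_{i=1}^n \Cov_*[T^*, N_i^*]^2 .
\]
Put $p = s/n$, and let $\hy_{-i} = \E_*[T^* \mid N_i^* = 0]$ be the forest trained without $Z_i$. Because $N_i^*$ is a Bernoulli$(p)$ variable,
\begin{equation}
\label{eq:identities}
\hy_n = \hy_{-i} + p D_i
\qquad \text{and} \qquad
\hV = p^2 (1-p)^2 \sum_{i=1}^n D_i^2 .
\end{equation}

\subsection{Main Result}

Write $\mu(u) = \E[Y \mid X = u]$ and $v(u) = \Var[Y \mid X = u]$. The following is Theorem 1 of \cite{wager}, with the conditions on the trees made precise in Section \ref{sec:trees}.

\begin{theo}
\label{theo:main}
Let the $Z_i$ take values in $[0,1]^d \times [-M, M]$. Assume that $X$ has a density $f$ with $0 < a \le f \le b < \infty$, that $\E[Y \mid X = u]$ and $\E[Y^2 \mid X = u]$ are Lipschitz in $u$, and that $v(x) > 0$. Let $T$ be regular and honest, and let $s = s(n)$ satisfy
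\begin{equation}
\label{eq:rate}
s \to \infty, \qquad s \log(n)^d / n \to 0.
\end{equation}
Then $\hy_n \to_p \mu(x)$, and there is a sequence $\sigma_n \to 0$ for which
\begin{equation}
\label{eq:limits}
\frac{\hy_n - \E[\hy_n]}{\sigma_n} \Rightarrow \mathcal{N}(0,1)
\qquad \text{and} \qquad
\frac{\hV}{\sigma_n^2} \to_p 1 .
\end{equation}
\end{theo}

\subsection{Regular and Honest Trees}
\label{sec:trees}

Consider a tree grown on $Z_1, \dots, Z_s$ by axis-aligned splits, so that every node is a box.

\begin{defi}
\label{defi:regular}
The tree is \emph{regular} if the following hold, with constants $\pi, \gamma > 0$ that do not depend on $s$.
\begin{itemize}
\item[(A)] Whenever a node is split, each variable is used with probability at least $\pi$, given the earlier steps.
\item[(B)] Each child receives at least a fraction $\gamma$ of the examples in its parent.
\item[(C)] A set $\mathcal{P}$ of at least $s/2$ \emph{prediction points} is chosen without looking at the data. The leaf containing $x$ holds exactly one of them, with index $I$, and $T = Y_I$.
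\end{itemize}
\end{defi}

That $\mathcal{P}$ does not depend on the data is implicit in \cite{wager}; otherwise it could consist of the points farthest from $x$. In (B) one may count all the examples, only the prediction points, or any other set of at least $s/3$ examples chosen without looking at the data. The proof covers each convention.

In words, honesty means in \cite{wager} that a label used for prediction is not also used to place splits, and this is the definition adopted in \cite{wa}. We need only a weak consequence of it.

\begin{defi}
\label{defi:honest}
The tree is \emph{honest} if, for all $i \ne j$, the label $Y_i$ is conditionally independent of the pair $(\one\{I = i\}, Z_j)$ given $X_i$.
\end{defi}

This holds whenever the splits ignore the labels in $\mathcal{P}$, however they use the features and the other labels. Indeed, for $i \in \mathcal{P}$ the pair is then computed without $Y_i$, while for $i \notin \mathcal{P}$ the indicator is zero.

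The formula in Definition 2 of \cite{wager} omits $Z_j$, and asks only that
\begin{equation}
\label{eq:weak}
Y_i \text{ and } \one\{I = i\} \text{ be conditionally independent given } X_i .
\end{equation}
Under \eqref{eq:weak} a tree may still use the prediction labels to place its splits, and the theorem can then fail.

\begin{prop}
\label{prop:counter}
There are a distribution and a sequence $s(n)$ as in Theorem \ref{theo:main}, and a regular tree satisfying \eqref{eq:weak} at every test point, such that $(\hy_n - \E[\hy_n])/\sigma_n$ does not converge to $\mathcal{N}(0,1)$ for any sequence $\sigma_n$.
\end{prop}

Thus every proof must use more than \eqref{eq:weak}, and Definition \ref{defi:honest} admits all trees that are honest in the intended sense. The example is given in the appendix. It plays no part in the proof of Theorem \ref{theo:main}, and it does not affect the results of \cite{wa}.

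\section{Theoretical Development}
\label{sec:theory}

Let $h(Z_1, \dots, Z_s)$ be the average of $T$ over $\xi$ and over the orderings of its inputs, so that $\hy_n$ is the average of $h$ over all subsets of size $s$. Following Hoeffding \cite{hoeffding48}, set
\[
\theta = \E[h] = \E[\hy_n], \qquad g(Z_1) = \E[h \mid Z_1] - \theta, \qquad \zeta = \E[g(Z_1)^2].
\]
We call $g(Z_i)$ the first-order effect of $Z_i$.

The proof has two independent halves, joined by the condition $n\zeta \to \infty$. Section \ref{sec:tree} shows that trees satisfy it. Section \ref{sec:forest} shows that it implies \eqref{eq:limits} for any bounded base learner.

\subsection{Regression Trees and First-Order Effects}
\label{sec:tree}

In this subsection the hypotheses of Theorem \ref{theo:main} are in force, $s$ is large, and $c, C$ denote positive constants that do not depend on $s$. We first check that the selected point is close to $x$.

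\begin{lemm}
\label{lemm:local}
$\E \|X_I - x\|^2 \le C s^{-c}$.
\end{lemm}

\begin{proof}
Let $F$ be the law of $X$. Let $F_B$ and $F_C$ be the empirical feature distributions of the examples counted in (B) and of the prediction points. Cut $[0,1]^d$ into $m^d$ equal cubes $Q$. A box $L$ partly overlaps at most $2dm^{d-1}$ of them, so $F_B(L)$ and $F_C(L)$ differ from $F(L)$ by at most
\[
\Delta = \frac{2db}{m} + \sum_Q \Big( |F_B(Q) - F(Q)| + |F_C(Q) - F(Q)| \Big).
\]
Each absolute value has mean at most $\sqrt{3F(Q)/s}$, so $\E[\Delta] \le 2db/m + 2\sqrt{3m^d/s}$. Take $\beta = 1/(2d+4)$ and $m = \lceil s^{2\beta} \rceil$. Then $\E[\Delta] \le C s^{-2\beta}$, and the event $G = \{4\Delta \le s^{-\beta}\}$ fails with probability at most $C s^{-\beta}$.

Let $k$ be the largest integer with $\gamma^k \ge s^{-\beta}$, so that $k \ge c \log s$. On $G$, condition (B) gives $F_B(L) \ge s^{-\beta} \ge 4\Delta$ for each node $L$ of depth at most $k$. Such a node holds at least $s^{1-\beta}/4 > 1$ prediction points, so the path to $x$ has at least $k$ splits. Moreover $F(L)/F_B(L) \in [3/4, 5/4]$. Hence, at each of the first $k$ splits, both children $L'$ of the node $L$ satisfy
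\[
\frac{\vol(L')}{\vol(L)} \ge \frac{a}{b} \, \frac{F(L')}{F(L)} \ge \frac{a\gamma}{2b} =: \eta ,
\]
and so the side being cut is multiplied by at most $1 - \eta$.

Let $K_j$ count the splits on variable $j$ among the first $k$ steps of the path; if the path ends early, count the missing steps too. By (A), each step is counted with conditional probability at least $\pi$. Therefore
\[
\E\big[(X_{Ij} - x_j)^2\big] \le \E\big[(1-\eta)^{K_j}\big] + \PP[G^c] \le (1 - \pi\eta)^k + C s^{-\beta} \le C s^{-c}. \qedhere
\]
\end{proof}

To bound $\zeta$ from below we do not compute $g$. As in the Cram\'er--Rao inequality, it is enough to find one sum of independent terms that has small variance and is correlated with $T$. We use the total noise of the points that could plausibly be selected.

\begin{lemm}
\label{lemm:zeta}
As $s \to \infty$, we have $\theta \to \mu(x)$ and $s\zeta \ge c/\log(s)^d$.
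\end{lemm}

\begin{proof}
Put $\eps_i = Y_i - \mu(X_i)$, so that $T = \mu(X_I) + \eps_I$. Honesty gives $\E[\eps_I] = \sum_i \E[\one\{I = i\}\eps_i] = 0$. Hence $\theta = \E[\mu(X_I)] \to \mu(x)$ by Lemma \ref{lemm:local}.

Now let $t = 4\log(s)/(as)$, and define
\[
A = \Big\{ u \in [0,1]^d : \prod_{j=1}^d |u_j - x_j| \le t \Big\},
\qquad
W = \sum_{i=1}^s \eps_i \one_A(X_i).
\]
A product of $d$ independent uniform variables is at most $t$ with probability $t \sum_{l < d} \log(1/t)^l / l!$, since its negative logarithm is Gamma$(d)$. The volume of $A$ is at most $2^d$ times this number. Thus
\begin{equation}
\label{eq:W}
\E[W] = 0, \qquad \E[W^2] \le s M^2 b \vol(A) \le C \log(s)^d .
\end{equation}
The box spanned by $x$ and $X_I$ lies inside the leaf, so it holds no other prediction point. A union bound over $\mathcal{P}$ gives
\[
\PP[X_I \notin A] \le s (1 - at)^{s/2 - 1} \to 0 .
\]
In the expansion $\eps_I W = \sum_{i,j} \one\{I = i\} \, \eps_i \, \eps_j \one_A(X_j)$, honesty shows that the terms with $i \ne j$ have mean zero, and lets us replace $\eps_i^2$ by $v(X_i)$ in the others. Therefore
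\[
\E[TW] = \E\big[v(X_I) \one_A(X_I)\big] + \E\big[(\mu(X_I) - \mu(x)) W\big].
\]
The first term tends to $v(x) > 0$, because $v$ is bounded and continuous and $X_I \to_p x$. The second tends to zero by Cauchy--Schwarz, Lemma \ref{lemm:local} and \eqref{eq:W}. On the other hand, $W$ is symmetric in the examples, so
\[
\E[TW] = \E[hW] = s \, \E\big[g(Z_1) \, \eps_1 \one_A(X_1)\big] \le \sqrt{s\zeta \; \E[W^2]} .
\]
The claim now follows from \eqref{eq:W}.
\end{proof}

\subsection{Random Forests with Bounded Base Learners}
\label{sec:forest}

From here on we use nothing about $T$ except that $|T| \le M$. The next lemma is the center of the argument.

\begin{lemm}
\label{lemm:contrast}
If $n \ge 2s$, the contrasts \eqref{eq:contrast} satisfy
\[
\E\big[(D_i - g(Z_i))^2\big] \le 16 M^2 / n .
\]
\end{lemm}

\begin{proof}
Suppose first that $n = 2s$. The signs $e_i = 2N_i^* - 1$ sum to zero, so $\E_*[e_i e_j] = -1/(2s-1)$ for $i \ne j$. It follows that $\E_*[(\sum_i \lambda_i e_i)^2] \le 2 \sum_i \lambda_i^2$ for all real $\lambda_i$. Since $D_i = 2\E_*[T^* e_i]$, Cauchy--Schwarz gives
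\[
\sum_i D_i^2 = 2 \, \E_*\Big[T^* \sum_i D_i e_i\Big] \le 2M \Big(2 \sum_i D_i^2\Big)^{1/2}.
\]
Thus $\sum_i D_i^2 \le 8M^2$, and by symmetry $\E[D_i^2] \le 4M^2/s$.

Now let $n \ge 2s$. For a block $B$ of $2s - 1$ indices other than $i$, let $D_i(B)$ be the contrast computed from the $2s$ examples in $B \cup \{i\}$. Its second moment is at most $4M^2/s$, and its mean given $Z_i$ is $(\theta + g(Z_i)) - \theta = g(Z_i)$.

Draw $m = \lfloor (n-1)/(2s-1) \rfloor \ge n/(4s)$ disjoint blocks $B_1, \dots, B_m$ uniformly at random. A uniform subset of a uniform block is uniform, so $D_i$ is the conditional mean of $m^{-1} \sum_l D_i(B_l)$ given the data. Given instead the blocks and $Z_i$, the variables $D_i(B_l)$ are independent with mean $g(Z_i)$. By Jensen's inequality,
\[
\E\big[(D_i - g(Z_i))^2\big]
\le \E\bigg[\Big(\frac1m \sum_{l=1}^m D_i(B_l) - g(Z_i)\Big)^2\bigg]
\le \frac{4M^2}{ms} \le \frac{16M^2}{n}. \qedhere
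\]
\end{proof}

The errors $r_i = D_i - g(Z_i)$ therefore satisfy $\sum_i \E[r_i^2] \le 16M^2$, whereas $\sum_i \E[g(Z_i)^2] = n\zeta$. When $n\zeta \to \infty$, we can drop the errors from both identities in \eqref{eq:identities}.

\begin{theo}
\label{theo:bounded}
If $|T| \le M$, $s/n \to 0$ and $n\zeta \to \infty$, then \eqref{eq:limits} holds with $\sigma_n^2 = p^2 n \zeta$, and $\sigma_n \to 0$.
\end{theo}

\begin{proof}
We have $s\zeta = \E[h \sum_{i \le s} g(Z_i)] \le M\sqrt{s\zeta}$, so $\sigma_n^2 = p \, s\zeta \le pM^2 \to 0$.

\emph{Normality.} Let $R = \hy_n - \theta - p \sum_j g(Z_j)$, which has mean zero. By \eqref{eq:identities}, the variable $R - p r_i$ does not depend on $Z_i$. We apply the usual martingale proof of the Efron--Stein inequality \cite{es, blm}. The operators
\[
\Pi_i = \E[\,\cdot \mid Z_1, \dots, Z_i] - \E[\,\cdot \mid Z_1, \dots, Z_{i-1}]
\]
are mutually orthogonal projections with $R = \sum_i \Pi_i R$, and $\Pi_i$ annihilates functions that do not depend on $Z_i$. Hence
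\[
\E[R^2] = p^2 \sum_i \E\big[(\Pi_i r_i)^2\big] \le 16 M^2 p^2 = o(\sigma_n^2).
\]
Thus $(\hy_n - \theta)/\sigma_n = \sum_i g(Z_i)/\sqrt{n\zeta} + o_p(1)$. The summands are independent and centered, have total variance one, and are bounded by $2M/\sqrt{n\zeta} \to 0$. Lindeberg's theorem gives the normal limit.

\emph{Variance estimation.} By \eqref{eq:identities},
\[
\frac{\hV}{\sigma_n^2} = \frac{(1-p)^2}{n\zeta} \sum_i \big(g(Z_i) + r_i\big)^2 .
\]
The variable $\sum_i g(Z_i)^2/(n\zeta)$ has mean one and variance at most $4M^2/(n\zeta)$, so it tends to one in probability. The variable $\sum_i r_i^2/(n\zeta)$ has mean at most $16M^2/(n\zeta)$, so it tends to zero in probability. By Cauchy--Schwarz, so does the cross term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:rate} and Lemma \ref{lemm:zeta}, we have $s/n \to 0$ and $n\zeta \ge cn/(s\log(s)^d) \to \infty$. Theorem \ref{theo:bounded} gives \eqref{eq:limits} with $\sigma_n \to 0$. In particular $\hy_n - \theta \to_p 0$, and $\theta \to \mu(x)$ by Lemma \ref{lemm:zeta}.
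\end{proof}

\noindent\textbf{Remark: Larger subsamples.} Define $A'$ like $A$, but with threshold $t' = 4d \log\log(s)/(as)$. The same union bound gives
\[
\PP[X_I \in A \setminus A'] \le s b \vol(A) (1 - at')^{s/2-1} \le C\log(s)^{-d}.
\]
We may therefore use $A'$ in Lemma \ref{lemm:zeta}, and the second condition in \eqref{eq:rate} relaxes to $s \log(s)^{d-1} \log\log(s)/n \to 0$.

\section{Conclusion}

The normality of a random forest and the validity of its infinitesimal jackknife have a common cause: the contrast $D_i$ is within $O(n^{-1/2})$ of the first-order effect $g(Z_i)$ in root mean square, whatever the bounded base learner. The structure of trees is needed only to control the bias and to show that the first-order effects are larger than this error. To extend \eqref{eq:limits} to another bounded learner with $s = o(n)$, it is enough to exhibit one centered sum $W = \sum_{i \le s} \phi(Z_i)$ for which $\E[TW]^2/\E[W^2]$ is of larger order than $s/n$.

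\appendix
\section{Proof of Proposition \ref{prop:counter}}

Let $X$ be uniform on $[0,1]^2$, and let $Y$ be an independent fair sign. Take $x = (1/2, 1/2)$, $s = \lfloor n^{1/6} \rfloor$ and $\mathcal{P} = \{1, \dots, s-2\}$. Let $Q_1, \dots, Q_4$ be the open quadrants around $x$. Our tree uses the labels to choose a quadrant, in a way that makes the first-order effects negligible.

\paragraph{Four trees that ignore the labels.}
Define $T_k$, $k = 1, \dots, 4$, as follows. The root picks its variable by a fair coin. Every other node repeats the variable of its parent with probability $\pi = 4^{-20}$, and switches otherwise. Nodes are cut so as to divide their prediction points as evenly as possible, until one remains in each leaf.

There is one exception. When a variable is first used on the path to $x$, we cut at $1/2$, provided this leaves at least a quarter of the node's prediction points on each side. The cutting line, which contains $x$, goes to the side of $Q_k$. These trees are regular with $\gamma = 1/8$, whether (B) counts all examples or only the prediction points.

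Let $I_k$ be the index selected by $T_k$, and let $\ell = \lfloor \frac12 \log_4 s \rfloor$. Except with probability $\pi^\ell \le C s^{-10}$, both variables are used on the path by depth $\ell$. Each is then first used at a node with at least $\sqrt{s}/2$ prediction points, whose coordinates in that variable have not yet been examined. By Hoeffding's inequality, the cut at $1/2$ is refused with probability at most $2e^{-\sqrt{s}/16}$. Hence $\PP[X_{I_k} \notin Q_k] \le C s^{-10}$. Averaging over the seed only, put
\[
y_k = \E_\xi[Y_{I_k}], \qquad \tilde y_k = \E_\xi\big[Y_{I_k} \one\{X_{I_k} \in Q_k\}\big].
\]
Then $\E|y_k - \tilde y_k| \le C s^{-10}$. Given the features, $\tilde y_k$ is a linear combination of the prediction labels in $Q_k$, with nonnegative weights.

\paragraph{Choosing among them.}
For $y \in \mathbb{R}^4$, let $m(y) = \min_k |y_k|$ and
\[
\Phi(y) = \frac{m(y)}{4} \sum_{k=1}^4 \prod_{l \ne k} \sgn(y_l),
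\qquad
\rho(y) = \frac{m(y)}{2} \, \one\{\text{the signs of the $y_k$ are not all equal}\}.
\]
Both functions are Lipschitz: on each orthant they are multiples of $m$, which vanishes on the boundary. Moreover, $\Phi(y) \pm \rho(y)$ lie in the convex hull of the $y_k$. Indeed, if the signs agree or $m = 0$, then $\rho = 0$ and $\Phi$ is one of the $y_k$. Otherwise $|\Phi| \le m/2$, and the hull contains $[-m, m]$.

Let $V_i = \sgn(X_{i1} - 1/2)$. We can thus choose probabilities $w_k$, depending on the data, such that
\[
\sum_k w_k y_k = H := \Phi(y) + \rho(y) \, Y_{s-1} V_s .
\]
Reversing all labels reverses $y$ and $H$. After averaging $w$ with its value at the reversed data, we may assume that $w$ is invariant under this reversal.

The tree $T$ draws $k$ with probability $w_k$ and then grows $T_k$. It is regular, and $\E_\xi[T] = H$. The law of its partition given the data is invariant under reversal of all labels. Hence each $Y_i$ remains a fair sign given the features and the partition, which proves \eqref{eq:weak} at every test point. It also shows that $\E[\hy_n] = 0$.

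\paragraph{The limit of the forest.}
Let $\bar\rho = \E[\rho(\tilde y)]$. With probability tending to one, the features are such that each $\tilde y_k$ has total weight at least $1/2$, and so has a weight of at least $1/(2s)$. Given such features, the $\tilde y_k$ are independent and symmetric, and each is at least $1/(2s)$ with probability at least $1/4$. Therefore $\bar\rho \ge c/s$.

Write $H = \bar\rho \, Y_{s-1} V_s + H_1 + H_2$, where
\[
H_1 = \Phi(\tilde y) + \big(\rho(\tilde y) - \bar\rho\big) Y_{s-1} V_s .
\]
The Lipschitz property gives $\E|H_2| \le C s^{-10}$.

We claim that $H_1$ has conditional mean zero given any two examples. Its second term is a product of three centered factors that depend on disjoint sets of examples, so the claim holds for that term. For the first term, condition also on all features. Each summand of $\Phi(\tilde y)$ involves the signs of three quadrants, one of which contains neither of the two examples. Reversing the labels in that quadrant reverses the summand, which proves the claim.

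We now quote Hoeffding's variance formula \cite{hoeffding48}, \cite[Chapter 12]{vdv}: if the ANOVA terms of order $j$ of a symmetric kernel in $s$ arguments have total variance $v_j$, then its $U$-statistic has variance $\sum_{j \ge 1} v_j \binom{s}{j}/\binom{n}{j}$. The symmetrization of $H_1$ is bounded and has $v_1 = v_2 = 0$, so this variance is $O((s/n)^3) = O(s^{-15})$. Averaging $H$ over ordered subsamples therefore gives
\[
\hy_n = \frac{\bar\rho}{n(n-1)} \sum_{i \ne j} Y_i V_j + O_p(s^{-15/2}).
\]
Since $\bar\rho/n \ge c s^{-7}$, we conclude that
\[
\frac{n \hy_n}{\bar\rho} = \Big(\frac{1}{\sqrt n} \sum_i Y_i\Big) \Big(\frac{1}{\sqrt n} \sum_j V_j\Big) + o_p(1).
\]
This converges in law to the product of two independent standard normal variables, which is nondegenerate and not normal. By the convergence of types theorem, no other scaling has the limit $\mathcal{N}(0,1)$. \qed

\end{document}
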